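# THE OPPENHEIM CONJECTURE FOR MULTILINEAR FORMS

Claude

*Autonomous unpublished manuscript*

## Contents

Introduction
§1 Geometric rank
§2 Conjugate systems
§3 Paths
§4 Kronecker's theorem with primitive vectors
§5 The closure of the set of values (1)
§6 The closure of the set of values (2)
§7 Discreteness below the threshold
§8 Oppenheim theorems

## Introduction

We fix integers $d\ge2$ and $R\ge1$. A *system* is an $R$–tuple $x=(x_1,\dots,x_R)$ of real forms of degree $d$. We study the values at integer points of two kinds of systems:

(1) alternating $d$–linear forms on $\mathbb R^n$, evaluated on the first $k$ vectors of a basis of $\mathbb Z^n$;

(2) arbitrary $d$–linear forms on $\mathbb R^{n_1}\times\cdots\times\mathbb R^{n_d}$.

A polynomial is *rational* if its coefficients are rational. We call $x$ *irrational* if $\lambda\cdot x=\sum\lambda_rx_r$ is rational for no $\lambda\in\mathbb R^R\setminus\{0\}$. This condition is necessary for the values to be dense. For one non-degenerate indefinite quadratic form in at least three variables it is also sufficient, by the solution of the Oppenheim conjecture due to Margulis [11] (see also [3]).

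Yukie [18] proposed to look for analogues of this theorem among prehomogeneous vector spaces. Witte, Yukie and Zierau [17] found explicit sufficient conditions for density in case (1) when $R=1$, $k=n-1$, and either $d=2$, or $d=3$ and $n=6,7$. For later work on symplectic forms see [7], and for effective versions of the underlying dynamics see [10]. This approach applies Ratner's theorem [14] to the stabilizer of $x$. It is confined to a short list of cases, since a general alternating form has a finite stabilizer when $3\le d\le n-3$ and $n\ge9$.

Systems meet the same difficulty already in degree two. Gorodnik [6] conjectured an Oppenheim theorem for systems of quadratic forms. Müller [12], [13] obtained one by the circle method when every form in the real pencil has rank greater than $8R$.

Our aim is to prove that irrationality suffices in both cases, for every $d$ and $R$, with no use of the stabilizer, and in essentially the smallest possible number of variables. The non-degeneracy hypothesis in case (1) is expressed by the geometric rank $g(x)$ of Definition (1.1). A general system of alternating forms has $g(x)\ge n-d-R+2$, and for $R=1$ every non-singular form satisfies this bound. Our main result is as follows.

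**Theorem (8.1)** *Let $k\ge d$, and let $x$ be a system of alternating $d$–linear forms on $\mathbb R^n$ with*
$$g(x)>R\binom{k-1}{d-1}+R^2d^3\binom{k-2}{d-2}.$$
*Then $x$ is irrational if and only if, for all $y=(y_{i_1\cdots i_d})\in(\wedge^d\mathbb R^k)^R$ and $\epsilon>0$, some $\mathbb Z$–basis $\{u_1,\dots,u_n\}$ of $\mathbb Z^n$ satisfies*
$$|y_{i_1\cdots i_d}-x(u_{i_1},\dots,u_{i_d})|<\epsilon\qquad(i_1<\cdots<i_d\le k).$$

For $d\ge3$ the range of $k$ is best possible up to an additive constant.

**Corollary (8.2)** *Let $d\ge3$ and $k_0=((d-1)!\,n/R)^{1/(d-1)}$. There is a constant $c=c(d,R)$ with the following properties.*

*(1) If $d\le k\le k_0-c$, the approximation property of Theorem (8.1) holds for every irrational $x$ with $g(x)\ge n-d-R+2$.*

*(2) If $k_0+c\le k<n$, it fails for almost every $x$.*

For one trilinear form the transition therefore occurs at $k=\sqrt{2n}+O(1)$. In case (2) we have a sharper statement.

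**Theorem (8.3)** *Let $x$ be a system of $d$–linear forms on $\mathbb R^{n_1}\times\cdots\times\mathbb R^{n_d}$, where all $n_i\ge2$ and $\max n_i>R$. Suppose that its zero set in $\prod\mathbb P^{n_i-1}_{\mathbb C}$ is irreducible of codimension $R$. Then $x(\mathbb Z^{n_1}\times\cdots\times\mathbb Z^{n_d})$ is dense in $\mathbb R^R$ if and only if $x$ is irrational.*

The hypothesis on the zero set holds for all smooth complete intersections. For equal $n_i$, the theorem applies to $R$ forms of degree $d$ as soon as there are more than $dR$ variables, which is the range predicted by volume. If $\max n_i<R$, almost every system has a discrete set of values. Two consequences for systems of quadratic forms are given in Corollary (8.4).

The idea behind Theorem (8.1) is as follows. The values are affine functions of each vector $u_i$. So $u_i$ can be sent to infinity, close to the kernel of the linear part, while the values hardly change. These motions replace the unipotent flows. We move $u_1,\dots,u_{d-1}$ in this way. Kronecker's theorem then lets us imitate, by an integer vector, any real displacement of $u_d$ in the rational hull of its kernel. That hull contains the kernels belonging to the Galois conjugates of $x$. A very short displacement in a conjugate kernel changes $x(u_1,\dots,u_d)$ by a definite amount and has almost no effect on the other values. Thus the values can be corrected one at a time. Theorem (8.3) is proved differently, by applying Kronecker's theorem along a rational curve.

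The first argument does not use alternation or irrationality. Its general form is Theorem (5.1), which may be viewed as an arithmetic counterpart of the universality of tensors of high strength [1]. Our results give no rates, they do not contain the cases $k=n-1$ of [17], and they leave the boundary case $\max n_i=R$ undecided.

## §1 Geometric rank

Let $W=\mathbb R^n$ and $W_{\mathbb C}=\mathbb C^n$. Dimensions of varieties are taken over $\mathbb C$, and the empty set has infinite codimension. A *general* point is one in a suitable non-empty Zariski open set. If $f$ is a $d$–linear form on $W_{\mathbb C}$ and $a\in W_{\mathbb C}^{d-1}$, we write $\partial_if(a)$ for the linear form obtained by leaving the $i$–th slot empty and filling the others with $a$.

**Definition (1.1)** *We put*
$$g(f)=\min_i\operatorname{codim}\{a\in W_{\mathbb C}^{d-1}\mid\partial_if(a)=0\},\qquad g(x)=\min_{\lambda\in\mathbb C^R\setminus\{0\}}g(\lambda\cdot x).$$

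The number $g(f)$ is the geometric rank of [9]. Varieties of this kind already occur in Birch's work [2]. We have $g(f)\le n$, and for $d=2$ it is the rank of a matrix.

We collect three standard facts.

**Lemma (1.2)** *(1) Let $X_\lambda\subset\mathbb C^N$ be an algebraic family of closed sets of codimension at least $c$, where $\lambda$ runs over a constructible subset of $\mathbb P^{M-1}$. Then $\bigcup X_\lambda$ has codimension at least $c-M+1$.*

*(2) Let $f_1,\dots,f_s$ be polynomials of degree at most $e$, where $e\ge1$, and let $f_j^0$ be their homogeneous parts of degree $e$. Then $\operatorname{codim}\{f=0\}\ge\operatorname{codim}\{f^0=0\}$.*

*(3) Every surjective matrix has a Zariski open neighborhood on which there is a projection $\Pi(A)$ onto $\ker A$ whose entries are regular functions of $A$ defined over $\mathbb Q$.*

*Proof.* For (1), count the dimension of the total space of the family. For (2), intersect the projective closure of each positive dimensional component of $\{f=0\}$ with the hyperplane at infinity. For (3), project along the coordinate subspace belonging to a non-zero maximal minor. $\square$

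An alternating form $f$ is *non-singular* if there is no $d$–dimensional subspace $U\subset W_{\mathbb C}$ with $f(U,\dots,U,W_{\mathbb C})=0$. This means that $f$ cuts out a smooth hyperplane section of $\mathrm{Gr}(d,n)$. By Bertini's theorem a general form is non-singular. In particular, in the prehomogeneous cases every point of the open orbit is non-singular.

**Proposition (1.3)** *Let $n\ge d$.*

*(1) A non-singular alternating form $f$ has $g(f)\ge n-d+1$.*

*(2) A general system $x$ of alternating forms has $g(x)\ge n-d-R+2$.*

*Proof.* Linearly dependent tuples $a$ form a set of codimension $n-d+2$, so we need only consider independent ones.

(1) Suppose $f(a,\cdot)=0$. The image of the differential of $a\mapsto f(a,\cdot)$ is spanned by the forms $f(a_1,\dots,w,\dots,a_{d-1},\cdot)$. If all of them vanished at a vector $c\notin\langle a\rangle$, then $U=\langle a,c\rangle$ would contradict non-singularity. So the differential has rank at least $n-d+1$.

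(2) For fixed $\lambda\in\mathbb P^{R-1}$ and $a$, the equation $\lambda\cdot x(a,\cdot)=0$ imposes $n-d+1$ independent linear conditions on $x$. So for general $x$ the solutions $(\lambda,a)$ form a set of dimension at most $(R-1)+(d-1)n-(n-d+1)$. $\square$

## §2 Conjugate systems

In this section we use Galois conjugation to produce the directions in which the values will be moved. The group $\operatorname{Aut}(\mathbb C)$ acts on vectors, matrices and forms through their coefficients. Clearly $g(x^\sigma)=g(x)$.

For a subspace $K\subset W$, let $K^\sharp$ be the smallest subspace defined over $\mathbb Q$ which contains $K$.

**Lemma (2.1)** *Let $A$ be a real matrix with kernel $K\subset W$, and let $\sigma\in\operatorname{Aut}(\mathbb C)$. If $w\in W_{\mathbb C}$ and $A^\sigma w=0$, then $\operatorname{Re}w\in K^\sharp$.*

*Proof.* We have $w\in(K\otimes\mathbb C)^\sigma\subset(K^\sharp\otimes\mathbb C)^\sigma=K^\sharp\otimes\mathbb C$. $\square$

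**Definition (2.2)** *For a system $x$ of $d$–linear forms on $W$, let*
$$Z(x)=\{z\in\mathbb R^R\mid\lambda\cdot z=0\text{ for all }\lambda\in\mathbb R^R\text{ such that }\lambda\cdot x\text{ is rational}\}.$$
*Let $T(x)$ be the set of $(\sigma,a,w)\in\operatorname{Aut}(\mathbb C)\times W_{\mathbb C}^{d-1}\times W_{\mathbb C}$ such that the $R$ linear forms $x_r^\sigma(a,\cdot)$ are independent and vanish at $w$.*

Thus $x$ is irrational exactly when $Z(x)=\mathbb R^R$.

**Proposition (2.3)** *If $g(x)>R$, the vectors $x(a,w)$ with $(\sigma,a,w)\in T(x)$ span $Z(x)\otimes\mathbb C$.*

*Proof.* Let $P$ be the complex span of $x_1,\dots,x_R$, and let $P_0=\bigcap_\sigma P^\sigma$. The space $P_0$ is stable under $\operatorname{Aut}(\mathbb C)$, so its reduced echelon basis is rational. It contains every rational form in $P$. Such a form is a real combination of the $x_r$, since these are real and independent. Hence $Z(x)\otimes\mathbb C$ is the annihilator of $\{\lambda\in\mathbb C^R\mid\lambda\cdot x\in P_0\}$.

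If $\lambda\cdot x\in P_0$, then $\lambda\cdot x(a,w)=0$ on $T(x)$. It remains to prove the converse. Suppose $\lambda\cdot x(a,w)=0$ on $T(x)$, and fix $\sigma$. Let $\Omega$ be the set of $a$ for which the forms $x_r^\sigma(a,\cdot)$ are independent. On $\Omega$ we have
$$\lambda\cdot x(a,\cdot)=\mu(a)\cdot x^\sigma(a,\cdot)$$
for a unique regular map $\mu:\Omega\to\mathbb C^R$. By Lemma (1.2)(1), the complement of $\Omega$ has codimension at least $g(x)-R+1\ge2$. So $\mu$ is a polynomial map. It is homogeneous of degree zero, hence constant. Therefore $\lambda\cdot x\in P^\sigma$. $\square$

**Corollary (2.4)** *Suppose $g(x)>R$, and let $\rho=\dim Z(x)$. There are $\sigma_1,\dots,\sigma_\rho$ with the following property. For general $(a^1,\dots,a^\rho)\in(W_{\mathbb C}^{d-1})^\rho$, there are $w_j$ such that $(\sigma_j,a^j,w_j)\in T(x)$ and the vectors $x(a^j,w_j)$ are linearly independent.*

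*Proof.* Proposition (2.3) gives one such choice. By Lemma (1.2)(3), each $w_j$ extends to a regular function of $a^j$ on a Zariski neighborhood, with $(\sigma_j,a^j,w_j)\in T(x)$ there. Independence is an open condition. $\square$

## §3 Paths

The following notation is used in §§3, 5. Let $\mathcal I$ be a non-empty family of $d$–element subsets of $\{1,\dots,k\}$. Suppose that every index lies in at most $\Delta_1$ members of $\mathcal I$, and every pair of distinct indices in at most $\Delta_2$ members. For each $I\in\mathcal I$, let $x_I$ be a system of $d$–linear forms on $W$ whose slots are labelled by the elements of $I$. We assume that

(3.1) $$g:=\min_Ig(x_I)>R\Delta_1+R^2d^3\Delta_2.$$

For $u=(u_1,\dots,u_k)\in W_{\mathbb C}^k$, we write $x_I(u)$ for the value of $x_I$ at $(u_i)_{i\in I}$. We put

(3.2) $$F(u)=(x_I(u))_{I\in\mathcal I},\qquad A_i(u)=(\partial_ix_I(u))_{I\ni i}:W_{\mathbb C}\to\prod_{I\ni i}\mathbb C^R.$$

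The map $A_i(u)$ does not depend on $u_i$, and rescaling the other vectors by non-zero scalars does not change its kernel. Adding $v$ to $u_i$ adds $A_i(u)v$ to the components of $F(u)$ with $I\ni i$, and leaves the others alone. We define $A_i^\sigma(u)$ in the same way from the $x_I^\sigma$.

Fix $I_0\in\mathcal I$ with $\rho=\dim Z(x_{I_0})\ge1$. After renumbering, $I_0=\{1,\dots,d\}$. Choose $\sigma_1,\dots,\sigma_\rho$ for $x_{I_0}$ by Corollary (2.4). We write each integer $1\le s\le\rho d$ as $s=(j-1)d+i$ with $1\le i\le d$.

**Definition (3.3)** *A path from $u$ is a sequence $u=u^0,u^1,\dots,u^{\rho d}$ in $W_{\mathbb C}^k$ with the following properties.*

*(a) For each $s$, the map $A_i(u^{s-1})$ is surjective, and $u^s$ is obtained from $u^{s-1}$ by replacing its $i$–th vector with an element of $\ker A_i(u^{s-1})$.*

*(b) For each $j$, the map $A_d^{\sigma_j}(u^{jd-1})$ is surjective. There are vectors $w_j$ in the kernels of these maps such that*
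$$z_j=x_{I_0}(u^{jd-1}_1,\dots,u^{jd-1}_{d-1},w_j)\qquad(1\le j\le\rho)$$
*are linearly independent.*

By Proposition (2.3), the $z_j$ then form a basis of $Z(x_{I_0})\otimes\mathbb C$.

**Proposition (3.4)** *There exists a path from some point of $W_{\mathbb C}^k$.*

*Proof.* Our unknowns are $a^j=(a^j_1,\dots,a^j_{d-1})$ for $1\le j\le\rho$, and $v=(v_d,\dots,v_k)$. Put $a=(a^1,\dots,a^\rho)$ and $u^0=(a^1,v)$. At step $s$ we replace the $i$–th vector by $a^j_i$ if $i<d$, and we change nothing if $i=d$. Then $u^{jd-1}=(a^j,v)$. The number of formally distinct tuples $u^s$ is
$$H=(\rho-1)(d-1)+1\le R(d-1).$$

Let $Y$ be the set of $(a,v)$ such that $x_I(u^s)=0$ for all $s$ and all $I$ meeting $I_0$. On $Y$ we have $u^s_i\in\ker A_i(u^s)=\ker A_i(u^{s-1})$, as (a) requires.

Let $B$ be the set of $(a,v_d)$ such that $x_{I_0}(u^s)=0$ for all $s$. Choose an irreducible component $B_0$ of $B$ containing $\{v_d=0\}$. It has codimension at most $RH$ and maps onto the space of all $a$. Choose an irreducible component $Y_0$ of $Y$ containing $B_0\times\{0\}$. Its image in $B$ is irreducible and contains $B_0$, so it equals $B_0$. We show that a general point of $Y_0$ gives a path.

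*Claim.* Fix any $s$, any $i\in I_0$ and any $\sigma\in\{1,\sigma_1,\dots,\sigma_\rho\}$. At a general point of $Y_0$ there is no relation

(3.5) $$\sum_{I\ni i}\lambda_I\cdot\partial_ix_I^\sigma(u^s)-\mu\cdot\partial_ix_{I_0}(u^s)=0\qquad(\lambda_I,\mu\in\mathbb C^R)$$

in which $\lambda_I\ne0$ for some $I\ne I_0$.

Given such a relation, choose $I$ with $\lambda_I\ne0$ for which $J=I\setminus I_0$ has as many elements as possible. We say that the relation has type $J$. Here $1\le|J|\le d-1$, and it is enough to exclude each type separately. Write $v_J=(v_l)_{l\in J}$, and put
$$L_\lambda=\sum_{I\ni i,\ I\setminus I_0=J}\lambda_I\cdot\partial_ix_I^\sigma(u^s).$$
This depends only on $(a,v_d,v_J)$. The sum has at most $\Delta_2$ terms.

Suppose that a coefficient $\lambda_I$ in this sum is non-zero. Fix all variables except the $d-1$ vectors $u^s_l$ with $l\in I\setminus\{i\}$. In these vectors, the term indexed by $I$ is homogeneous of degree $d-1$, and the other terms have smaller degree. By Lemma (1.2)(2), $\{L_\lambda=0\}$ has codimension at least $g$. So the union $E$ of these zero sets has codimension at least $g-R\Delta_2+1$. It follows that the fiber of $E$ over a general point of $B_0$ has codimension at least $g-R\Delta_2+1-RH$ in $W_{\mathbb C}^J$.

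Fix such a point of $B_0$, and fix arbitrary values of the $v_l$ with $l>d$ and $l\notin J$. For a relation of type $J$, the left side of (3.5) has degree at most $|J|$ in $v_J$, and its part of degree $|J|$ is $L_\lambda$. There are at most $R\Delta_1+R$ coefficients in (3.5). By Lemma (1.2)(1), (2), the set of $v_J$ admitting a relation of type $J$ has codimension at least
$$c_1=g-R\Delta_1-R\Delta_2-RH-R+2.$$
On the other hand, an equation of $Y$ which involves $v_J$ comes from a set $I$ meeting both $I_0$ and $J$. So the number of these equations is at most
$$c_2=RHd(d-1)\Delta_2.$$
We have $c_1>c_2$ by (3.1), because
$$R\Delta_2+RH+R+c_2\le R^2\Delta_2\bigl(2+(d-1)(d^2-d+1)\bigr)\le R^2d^3\Delta_2.$$

The points admitting a relation of type $J$ form a constructible set. Suppose that it contains a non-empty open subset $U$ of $Y_0$. We may assume that $U$ meets no other component of $Y$ and lies over the general points of $B_0$ used above. Take a point of $U$ and let only $v_J$ vary. The resulting slice of $U$ is a non-empty open subset of a variety defined by at most $c_2$ equations. So it has codimension at most $c_2<c_1$. This contradiction proves the claim.

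The points $(a,v_d)$ at which the $R$ forms $\partial_ix_{I_0}^\sigma(u^s)$ are dependent form a closed set of codimension at least $g-R+1>RH$. This set does not contain $B_0$. Together with the claim, this shows that all the maps in (a) and (b) are surjective at a general point of $Y_0$.

At such a point $a$ is general. So Corollary (2.4) gives vectors $w_j$ with $x_{I_0}^{\sigma_j}(a^j,w_j)=0$ for which the $x_{I_0}(a^j,w_j)$ are independent. By the claim, the components of $\partial_dx_I^{\sigma_j}(a^j,v)$ for $I\ni d$, $I\ne I_0$, are independent on the common kernel of $x_{I_0}(a^j,\cdot)$ and $x_{I_0}^{\sigma_j}(a^j,\cdot)$. After adding a vector of this common kernel to $w_j$, we have $w_j\in\ker A_d^{\sigma_j}(a^j,v)$. This gives (b). $\square$

**Corollary (3.6)** *There is a non-zero polynomial $D_{I_0}$ such that from every $u\in W^k$ with $D_{I_0}(u)\ne0$ there is a path with all $u^s$ real.*

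*Proof.* Let $(u_*^s)$ be a path. Let $\Pi_s$ be the projection of Lemma (1.2)(3) near $A_i(u_*^{s-1})$. Given $u^0=u$ and vectors $\xi_s\in W_{\mathbb C}$, define $u^s$ by replacing the $i$–th vector of $u^{s-1}$ with $\Pi_s(A_i(u^{s-1}))\xi_s$. Extend the $w_j$ by projections in the same way.

For $u=u_*^0$ and $\xi_s=(u_*^s)_i$ we recover the given path. So the construction is defined, and gives a path, on a non-empty Zariski open set of pairs $(u,\xi)$. Choose a real $\xi$ over which this set has a non-empty fiber, and let $D_{I_0}\ne0$ vanish on the complement of that fiber. For real $u$ all the $u^s$ are real. $\square$

## §4 Kronecker's theorem with primitive vectors

To obtain bases of $\mathbb Z^n$ we need to keep a coprimality condition in Kronecker's theorem. For related statements see [4]. We use Vinogradov's theorem that $p\alpha$ is equidistributed modulo one as $p$ runs over the primes, for every irrational $\alpha$ (see [8, Chapter 21]).

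**Proposition (4.1)** *Let $K\subset W$ be a non-zero subspace, $w\in K^\sharp$, and $N$ a positive integer. Let $\pi:W\to\mathbb R^m$ be given by an integer matrix, and let $e\in\mathbb Z^m$ be a primitive vector with $\pi(K)\ne\mathbb Re$. Then for all $\kappa$ in a dense subset of $K$, there are $v_\nu\in N\mathbb Z^n$ and real numbers $t_\nu\to\infty$ such that $v_\nu-t_\nu\kappa\to w$ and each $e+\pi(v_\nu)$ is primitive.*

*Proof.* Put $E=K^\sharp$ and $L=E\cap N\mathbb Z^n$. Take $\kappa\in K$ lying in no proper rational subspace of $E$. If $\pi(K)\ne0$, we also require $\pi(\kappa)\notin\mathbb Re$. These conditions remove countably many proper subspaces of $K$.

Let $f$ be any linear form on $E$ with $f(L)=\mathbb Z$ and $f(\kappa)>0$. We may rescale $\kappa$ so that $f(\kappa)=1$. We first show that for every $w'\in E$ there are $v'_\nu\in L$ and $t'_\nu\to\infty$ such that

(4.2) $$v'_\nu-t'_\nu\kappa\to w',\qquad f(v'_\nu)=p_\nu\text{ is prime}.$$

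Choose $b\in L$ with $f(b)=1$. Put $E_0=\ker f$, $L_0=L\cap E_0$ and $\theta=\kappa-b\in E_0$. Let $h:L_0\to\mathbb Z$ be a non-zero homomorphism, extended linearly to $E$ with $h(b)=0$. The form $h-h(\theta)f$ is non-zero and vanishes at $\kappa$, so $h(\theta)$ is irrational. By Vinogradov's theorem and Weyl's criterion, $p\theta$ is equidistributed in $E_0/L_0$. Choose primes $p_\nu\to\infty$ and $l_\nu\in L_0$ with $l_\nu-p_\nu\theta\to w'-f(w')\kappa$. Then $v'_\nu=p_\nu b+l_\nu$ and $t'_\nu=p_\nu-f(w')$ satisfy (4.2).

If $\pi(K)=0$, then $\pi(E)=0$, and (4.2) with $w'=w$ finishes the proof.

Otherwise choose coordinates on $\mathbb Z^m$ such that $e=(1,0,\dots,0)$ and $\pi_2(\kappa)>0$. On $E$ we can write $\pi_2=qf$, with $f$ as above and $q$ a positive integer. Apply (4.2) to $w'=w/q$, and put $v_\nu=qv'_\nu$ and $t_\nu=qt'_\nu$. The first two coordinates of $e+\pi(v_\nu)$ are $1+q\pi_1(v'_\nu)$ and $q^2p_\nu$. Their greatest common divisor is $1$ or $p_\nu$.

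Suppose that it is $p_\nu$ infinitely often. Then $r=q\pi_1(\kappa)$ is a limit of the integers $(1+q\pi_1(v'_\nu))/p_\nu$, so it is an integer. The rational form $q\pi_1-rf$ vanishes at $\kappa$, hence on $E$. Thus $1+q\pi_1(v'_\nu)=1+rp_\nu$, which is not divisible by $p_\nu$. This contradiction shows that $e+\pi(v_\nu)$ is primitive for all large $\nu$. $\square$

## §5 The closure of the set of values (1)

We return to the notation of §3. A tuple $u\in(\mathbb Z^n)^k$ is *primitive* if it is part of a $\mathbb Z$–basis of $\mathbb Z^n$. We regard $Z(x_I)$ as a subspace of the $I$–th factor of $(\mathbb R^R)^{\mathcal I}$.

**Theorem (5.1)** *Assume (3.1). There is a non-zero polynomial $D$ with the following property. Let $u\in(\mathbb Z^n)^k$ satisfy $D(u)\ne0$, and let $N\ge1$. Then every point of*
$$F(u)+\bigoplus_{I\in\mathcal I}Z(x_I)$$
*is a limit of values $F(u')$ with $u'\equiv u\pmod N$. If $k<n$ and $u$ is primitive, the tuples $u'$ can be taken primitive.*

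*Proof.* Suppose for the moment that $k<n$. For each $i$, consider the linearly independent tuples such that

(5.2) $$\ker A_i(u)+\langle u_l\mid l\ne i\rangle=\langle u_1,\dots,u_k\rangle.$$

They form a constructible set. Once the $u_l$ with $l\ne i$ are fixed, (5.2) confines $u_i$ to a subspace of dimension $k$. So this set lies in a hypersurface. Let $D$ be the product of the equations of these hypersurfaces and of the polynomials $D_I$ of Corollary (3.6), for all $I$ with $Z(x_I)\ne0$. If $k\ge n$, we use only the $D_I$.

Write $D=\sum\alpha_mD^{(m)}$, where the $\alpha_m\in\mathbb C$ are independent over $\mathbb Q$ and the $D^{(m)}$ have integer coefficients. Some $D^{(m)}(u)$ is non-zero. Replace $N$ by a multiple greater than $|D^{(m)}(u)|$. Then $D$ has no zero in the class of $u$ modulo $N$. Let $\mathcal A$ be this class or, for the last assertion, the set of its primitive elements.

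It is enough to show that the closure of $F(\mathcal A)$ is stable under translation by each $Z(x_I)$. So let $u$ now be any element of $\mathcal A$, let $I_0=\{1,\dots,d\}$ be as in §3, and let $z\in Z(x_{I_0})$. We show that $F(u)+z$ lies in this closure.

Take a real path $(u^s)$ from $u$, and write $z=\sum c_jz_j$ with $c_j\in\mathbb C$. We prove by induction on $s$ that there are tuples $u[\nu]\in\mathcal A$ and positive numbers $t_l[\nu]$ such that, as $\nu\to\infty$,

(i) $t_l[\nu]\to\infty$ for $l\le\min(s,d)$, and $t_l[\nu]=1$ for all other $l$;

(ii) $\bar u[\nu]:=(u_l[\nu]/t_l[\nu])_l\to u^s$;

(iii) $F(u[\nu])\to F(u)+\sum_{jd\le s}\operatorname{Re}(c_jz_j)$.

For $s=0$ we take the constant sequence. The case $s=\rho d$ proves the theorem.

Suppose that we have such a sequence for $s-1$, where $s=(j-1)d+i$. Let $K[\nu]\subset W$ be the real kernel of $A_i(u[\nu])$, which is also that of $A_i(\bar u[\nu])$. It is non-zero, since $n\ge g>R\Delta_1$. By (3.3)(a) and Lemma (1.2)(3), there are $\kappa[\nu]\in K[\nu]$ converging to $u_i^s$.

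If $i<d$, put $w[\nu]=0$. If $i=d$, then by (3.3)(b) there are vectors
$$w'[\nu]\in\ker A_d^{\sigma_j}(\bar u[\nu])=\ker A_d^{\sigma_j}(u[\nu])$$
converging to $c_jw_j$. Since $u[\nu]$ is integral, $A_d^{\sigma_j}(u[\nu])$ is the $\sigma_j$–conjugate of the matrix $A_d(u[\nu])$. So Lemma (2.1) gives
$$w[\nu]:=\frac{\operatorname{Re}w'[\nu]}{t_1[\nu]\cdots t_{d-1}[\nu]}\in K[\nu]^\sharp.$$
For $I\ni d$, the $I$–th component of $A_d(u[\nu])w[\nu]$ is

(5.3) $$\operatorname{Re}\bigl(\partial_dx_I(\bar u[\nu])\,w'[\nu]\bigr)\prod_{l<d,\ l\notin I}t_l[\nu]^{-1}.$$

The product is empty only for $I=I_0$. Hence (5.3) tends to $\operatorname{Re}(c_jz_j)$ for $I=I_0$, and to $0$ for all other $I$.

In either case, fix $\nu$ and apply Proposition (4.1) to $K[\nu]$ and $w[\nu]$. In the primitive case we take $\pi$ to be the quotient map
$$\mathbb Z^n\to\mathbb Z^n\Big/\sum_{l\ne i}\mathbb Zu_l[\nu]\cong\mathbb Z^{n-k+1},$$
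and $e=\pi(u_i[\nu])$. Then $\pi(K[\nu])\ne\mathbb Re$, because (5.2) fails on $\mathcal A$. In the other case we take $\pi=0$ and $e=1$. We obtain $\kappa\in K[\nu]$ close to $\kappa[\nu]$, a vector $v\in N\mathbb Z^n$ and a number $t>\nu$ such that $\pi(u_i[\nu]+v)$ is primitive in the first case, and
$$\bigl|A_i(u[\nu])(v-t\kappa-w[\nu])\bigr|<\frac1\nu,\qquad\Bigl|\frac{u_i[\nu]+v}{t}-\kappa[\nu]\Bigr|<\frac1\nu.$$

Replace $u_i[\nu]$ by $u_i[\nu]+v$, and $t_i[\nu]$ by $t$. The new tuples lie in $\mathcal A$ and satisfy (i) and (ii) for $s$. Since $A_i(u[\nu])\kappa=0$, the value of $F$ has changed by $A_i(u[\nu])w[\nu]$, up to an error less than $1/\nu$. This gives (iii). $\square$

The subspace in Theorem (5.1) cannot be enlarged, since the values of $F$ at integer points are discrete modulo $\bigoplus Z(x_I)$.

## §6 The closure of the set of values (2)

In this section we treat maps which are affine in one block of variables. Let

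(6.1) $$F(u,v)=A(u)v+c(u)\qquad(u\in\mathbb R^l,\ v\in\mathbb R^m).$$

Here $A$ is an $R\times m$ matrix of real forms of degree $e\ge1$, and $c$ is a real polynomial map with $c(0)=0$. We assume that $A(u)$ has rank $R$ outside a subvariety of codimension at least two in $\mathbb C^l$.

**Lemma (6.2)** *There is a curve $u(t)=u_0+u_1t+\cdots+u_ht^h\in\mathbb Z[t]^l$ with the following properties.*

*(1) The matrix $A(u_h)$, and the matrices $A(u(t))$ for all $t\in\mathbb C$, have rank $R$.*

*(2) A real polynomial $f$ of degree at most $b=\max(e,\deg c)$ is rational if $f(u(t))\in\mathbb Q[t]$.*

*Proof.* Consider all complex curves of degree at most $h$. For each $t\in\mathbb P^1$, the curves which violate (1) at $t$ form a set of codimension at least two. So a general curve satisfies (1).

Substitution of the curve with coordinates $t^{(b+1)^j}$, $0\le j<l$, is injective on polynomials of degree at most $b$. So the same holds for a general curve if $h$ is large. Choose an integral curve with both properties. Substitution is then an injective linear map defined over $\mathbb Q$, which gives (2). $\square$

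We abbreviate $A(u(t))$ to $A(t)$. For an integer $t$, put
$$\Lambda_t=\{\lambda\in\mathbb R^R\mid\lambda A(t)\in\mathbb Z^m\}.$$

**Proposition (6.3)** *For every $M>0$ there is a finite set $\Lambda\subset\mathbb R^R$ such that $\lambda A(u)$ is rational for all $\lambda\in\Lambda$, and such that $\{\lambda\in\Lambda_t\mid|\lambda|\le M\}\subset\Lambda$ for all large $t$.*

*Proof.* Choose a basis $b_j\in\mathbb R[t]^m$ of the kernel of $A(t)$ over $\mathbb R(t)$. Write $b_j=\sum_s\alpha_sb_{js}$, with $b_{js}\in\mathbb Q[t]^m$ and real $\alpha_s$ independent over $\mathbb Q$. Let $B(t)$ be the matrix with columns $b_{js}$, and let
$$\mathfrak M=\{p\in\mathbb Q[t]^m\mid pB=0\}.$$
This is a direct summand of $\mathbb Q[t]^m$. Choose a basis $p_1,\dots,p_r$ for which the sum of the degrees $e_i=\deg p_i$ is least (a minimal basis, as in [5]). The leading coefficient vectors of the $p_i$ are independent, since a relation among them would allow us to lower one of the degrees.

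Each $p_i$ annihilates the $b_j$. So $p_i=\lambda_iA(t)$ with $\lambda_i\in\mathbb R(t)^R$. By Lemma (6.2)(1), $\lambda_i$ has no pole in $\mathbb C$, and $e_i=\deg\lambda_i+eh$.

Now let $t$ be a large integer. Let $\lambda\in\Lambda_t$ with $|\lambda|\le M$, and put $p=\lambda A(t)$. Since $p$ is integral and $pb_j(t)=0$, we have $pB(t)=0$. For large $t$ the matrix $B(t)$ has its generic rank, and so $p=\sum a_ip_i(t)$. The matrix with rows $p_i$ has a right inverse over $\mathbb Q[t]$. Hence $a_i\in q^{-1}\mathbb Z$ for an integer $q$ independent of $t$ and $\lambda$.

The vectors $t^{-e_i}p_i(t)$ converge to independent vectors. Therefore
$$\max_i|a_i|t^{e_i}\ll|p|\ll Mt^{eh}.$$
For large $t$, this forces $a_i=0$ unless $\lambda_i$ is constant, and it leaves finitely many choices for the remaining $a_i$. So $\lambda=\sum a_i\lambda_i$ belongs to a fixed finite set of vectors for which $\lambda A(t)\in\mathbb Q[t]^m$ as a polynomial in $t$. By Lemma (6.2)(2), $\lambda A(u)$ is rational. $\square$

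**Theorem (6.4)** *If $\lambda\cdot F$ is rational for no $\lambda\in\mathbb R^R\setminus\{0\}$, then $F(\mathbb Z^l\times\mathbb Z^m)$ is dense in $\mathbb R^R$.*

*Proof.* Let $y\in\mathbb R^R$ and $\epsilon>0$. Take a non-zero real Schwartz function $\psi$ with compactly supported Fourier transform. For large $S$, the function
$$\phi(z)=(\epsilon^2-|z-y|^2)\,\psi(S(z-y))^2$$
has $\hat\phi(0)>0$. Moreover $\hat\phi$ is supported in some ball $|\lambda|\le M$, and $\phi(z)\le0$ for $|z-y|\ge\epsilon$.

Let $\Theta_t$ be the closure of $A(t)\mathbb Z^m$. This is a cocompact subgroup of $\mathbb R^R$ with annihilator $\Lambda_t$. For a suitable Haar measure, Poisson summation gives

(6.5) $$\int_{\Theta_t}\phi(c(u(t))+\theta)\,d\theta=\sum_{\lambda\in\Lambda_t}\hat\phi(\lambda)\exp\bigl(2\pi\sqrt{-1}\,\lambda\cdot c(u(t))\bigr).$$

For large $t$, only elements of the finite set $\Lambda$ of Proposition (6.3) contribute. Let $t$ run over the multiples of a common denominator of the polynomials $\lambda A(t)$, $\lambda\in\Lambda$. Then $\Lambda\cap\Lambda_t$ does not depend on $t$.

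Let $\lambda\in\Lambda$ be non-zero. Since $\lambda A$ is rational, $\lambda\cdot c$ is not. As $c(0)=0$, no constant can be subtracted from $\lambda\cdot c$ to make it rational. By Lemma (6.2)(2), $\lambda\cdot c(u(t))$ has an irrational coefficient in positive degree. By Weyl's theorem [8, Chapter 21], the corresponding term of (6.5) has mean zero.

So the mean of (6.5) is $\hat\phi(0)>0$, and its left side is positive for some $t$. For this $t$, the set $c(u(t))+A(t)\mathbb Z^m$ meets the open ball $|z-y|<\epsilon$. $\square$

## §7 Discreteness below the threshold

We now show that the number of variables cannot be reduced much. The convergence argument in the next proof is of the kind used by Weil [16] for theta integrals.

**Proposition (7.1)** *Let $d<k<n$ and $C=\binom{k-1}{d-1}$. Suppose that*
$$\max\{n,\,d(k-1)\}<RC-d(k-1).$$
*Then for almost every system $x$ of alternating forms, each bounded set contains $F(u)=(x(u_{i_1},\dots,u_{i_d}))_{i_1<\cdots<i_d\le k}$ for only finitely many primitive $u\in(\mathbb Z^n)^k$.*

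*Proof.* Regard $u$ as an $n\times k$ matrix with singular values $\exp b_1\ge\cdots\ge\exp b_k$. For a $d$–element set $I$, put $b_I=\sum_{i\in I}b_i$ and $b_I^+=\max(b_I,0)$. The singular value decomposition gives orthonormal vectors $o_1,\dots,o_k$ with
$$|F(u)|^2=\sum_I\exp(2b_I)\,|x((o_i)_{i\in I})|^2.$$
So the measure of the set of $x$ in a fixed ball with $|F(u)|\le M$ is
$$\ll\psi(u):=\exp\Bigl(-R\sum_Ib_I^+\Bigr).$$
By the Borel–Cantelli lemma, it is enough to show that the sum of $\psi(u)$ over primitive $u$ converges.

For primitive $u$ we have $\sum b_i\ge0$. If $h$ lies in a small neighborhood of $1$ in $\mathrm{SL}(n)_{\mathbb R}$, replacing $u$ by $hu$ changes each $b_i$ by at most $1/k$. Siegel's mean value formula [15] says that, for $k<n$ and measurable $f\ge0$, the integral of $\sum_{u\text{ primitive}}f(hu)$ over $\mathrm{SL}(n)_{\mathbb R}/\mathrm{SL}(n)_{\mathbb Z}$ is a constant multiple of $\int_{W^k}f$. Hence our sum is bounded by a multiple of the integral of $\psi$ over the real matrices with $\sum b_i\ge-1$.

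In terms of the singular values $s_i$, Lebesgue measure has density proportional to $\prod s_i^{n-k}\prod_{i<j}(s_i^2-s_j^2)$. Put $\tau_i=k+1-2i$. The integral is then bounded by a multiple of

(7.2) $$\int_{\sum b_i\ge-1}\exp\Bigl(\sum_i(n+\tau_i)b_i-R\sum_Ib_I^+\Bigr)\,db.$$

Choose $\alpha$ with $\max\{n,d(k-1)\}<\alpha C<RC-d(k-1)$, and put
$$\gamma_I=\alpha+\binom{k-2}{d-1}^{-1}\sum_{i\in I}\tau_i.$$
Since $|\sum_{i\in I}\tau_i|\le d(k-d)$, we have $|\gamma_I-\alpha|\le d(k-1)/C$. So $\delta\le\gamma_I\le R-\delta$ for some $\delta>0$, and therefore $Rb_I^+\ge\gamma_Ib_I+\delta|b_I|$. From $\sum\tau_i=0$ we get $\sum_{I\ni i}\gamma_I=\alpha C+\tau_i$. Thus the exponent in (7.2) is at most
$$(n-\alpha C)\sum_ib_i-\delta\sum_I|b_I|\le\alpha C-n-\delta\sum_I|b_I|.$$
Since $d<k$, the last sum is a norm on $\mathbb R^k$. So (7.2) converges. $\square$

**Proposition (7.3)** *If all $n_i<R$, almost every system of $d$–linear forms on $\prod\mathbb R^{n_i}$ has only finitely many values at integer points in each bounded set.*

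*Proof.* For non-zero integer vectors $u_1,\dots,u_d$, the measure of the set of $x$ in a fixed ball with $|x(u_1,\dots,u_d)|\le M$ is $\ll\prod|u_i|^{-R}$. The sum of these bounds converges, so the Borel–Cantelli lemma applies. $\square$

## §8 Oppenheim theorems

We can now prove the results stated in the introduction. In each of them the necessity of irrationality is clear, because a rational polynomial maps integer points into a discrete subgroup of $\mathbb R$.

**Theorem (8.1)** *Let $k\ge d$, and let $x$ be a system of alternating $d$–linear forms on $\mathbb R^n$ with*
$$g(x)>R\binom{k-1}{d-1}+R^2d^3\binom{k-2}{d-2}.$$
*Then $x$ is irrational if and only if, for all $y=(y_{i_1\cdots i_d})\in(\wedge^d\mathbb R^k)^R$ and $\epsilon>0$, some $\mathbb Z$–basis $\{u_1,\dots,u_n\}$ of $\mathbb Z^n$ satisfies*
$$|y_{i_1\cdots i_d}-x(u_{i_1},\dots,u_{i_d})|<\epsilon\qquad(i_1<\cdots<i_d\le k).$$

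*Proof.* Let $\mathcal I$ consist of all $d$–element subsets of $\{1,\dots,k\}$, and let $x_I=x$. We may take $\Delta_1=\binom{k-1}{d-1}$ and $\Delta_2=\binom{k-2}{d-2}$, so (3.1) holds. The hypothesis also gives $n\ge g(x)>k$.

Since $\mathrm{SL}(n)_{\mathbb Z}$ is Zariski dense in $\mathrm{SL}(n)$, the primitive tuples are Zariski dense in $W_{\mathbb C}^k$. So one of them satisfies $D(u)\ne0$. If $x$ is irrational, every $Z(x_I)$ equals $\mathbb R^R$. By Theorem (5.1), the values of $F$ at primitive tuples are dense. $\square$

**Corollary (8.2)** *Let $d\ge3$ and $k_0=((d-1)!\,n/R)^{1/(d-1)}$. There is a constant $c=c(d,R)$ with the following properties.*

*(1) If $d\le k\le k_0-c$, the approximation property of Theorem (8.1) holds for every irrational $x$ with $g(x)\ge n-d-R+2$.*

*(2) If $k_0+c\le k<n$, it fails for almost every $x$.*

*Proof.* Since $d\ge3$, the lower bound on $n$ needed for Theorem (8.1) and the upper bound in Proposition (7.1) both have the form $Rk^{d-1}/(d-1)!+O_{d,R}(k^{d-2})$. We have $n=Rk_0^{d-1}/(d-1)!$, and $|k^{d-1}-k_0^{d-1}|\ge ck^{d-2}$ when $|k-k_0|\ge c$. So the relevant bound holds if $c$ is large. In (2) we have $k\ge c$, so we may also assume that $k>d$ and $R\binom{k-1}{d-1}>2d(k-1)$. $\square$

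**Theorem (8.3)** *Let $x$ be a system of $d$–linear forms on $\mathbb R^{n_1}\times\cdots\times\mathbb R^{n_d}$, where all $n_i\ge2$ and $\max n_i>R$. Suppose that its zero set $X$ in $\prod\mathbb P^{n_i-1}_{\mathbb C}$ is irreducible of codimension $R$. Then $x(\mathbb Z^{n_1}\times\cdots\times\mathbb Z^{n_d})$ is dense in $\mathbb R^R$ if and only if $x$ is irrational.*

*Proof.* We may assume that $n_d>R$. Write $x=A(u)v$, with $u=(u_1,\dots,u_{d-1})$ and $v\in\mathbb R^{n_d}$. The projection of $X$ to $P=\prod_{i<d}\mathbb P^{n_i-1}$ is surjective, and its fiber over $u$ has dimension $n_d-1-\operatorname{rank}A(u)$. So the generic rank is $R$.

If the rank dropped along a divisor of $P$, the inverse image of that divisor would be a proper closed subset of $X$ of dimension at least $\dim X$. This is impossible, since $X$ is irreducible. The sets $\{u_i=0\}$ also have codimension at least two. So Theorem (6.4) applies. $\square$

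A system of quadratic forms is *non-singular* if the gradients are independent at every non-zero complex common zero.

**Corollary (8.4)** *Let $Q$ be a non-singular irrational system of $R$ quadratic forms in $n>R$ variables.*

*(1) The set $Q(\mathbb Z^n)-Q(\mathbb Z^n)$ is dense in $\mathbb R^R$.*

*(2) If $Q$ vanishes on a rational subspace of dimension $R+1$, then $Q(\mathbb Z^n)$ is dense in $\mathbb R^R$.*

*Proof.* (1) We have $Q(u+v)-Q(u-v)=2\nabla Q(u)v$, and this system is irrational. Let $\Sigma\subset\mathbb C^n$ be the cone where $\nabla Q$ has rank less than $R$. It meets $\{Q=0\}$ only at the origin, so $\dim Q(\Sigma)=\dim\Sigma$. By generic smoothness, $\dim Q(\Sigma)\le R-1\le n-2$. So Theorem (6.4) applies.

(2) In a suitable basis of $\mathbb Z^n$ we have $Q(u,v)=A(u)v+c(u)$ with $v\in\mathbb R^{R+1}$. Let $\lambda\in\mathbb C^R\setminus\{0\}$. If some $v\ne0$ satisfied $\lambda A(u)v=0$ for all $u$, then $(0,v)$ would be a common zero at which $\nabla(\lambda\cdot Q)=0$. So $\{u\mid\lambda A(u)=0\}$ has codimension $R+1$. By Lemma (1.2)(1), $A(u)$ has rank $R$ outside a set of codimension at least two, and Theorem (6.4) applies again. $\square$

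## References

[1] A. Bik, A. Danelon, J. Draisma and R. H. Eggermont, *Universality of high-strength tensors*, arXiv:2105.00016.

[2] B. J. Birch, *Forms in many variables*, Proc. Roy. Soc. London Ser. A **265** (1962), 245–263.

[3] S. G. Dani and G. A. Margulis, *Values of quadratic forms at primitive integral points*, Invent. Math. **98** (1989), 405–424.

[4] S. G. Dani and S. Raghavan, *Orbits of Euclidean frames under discrete linear groups*, Israel J. Math. **36** (1980), 300–320.

[5] G. D. Forney, *Minimal bases of rational vector spaces, with applications to multivariable linear systems*, SIAM J. Control **13** (1975), 493–520.

[6] A. Gorodnik, *On an Oppenheim-type conjecture for systems of quadratic forms*, Israel J. Math. **140** (2004), 125–144.

[7] J. Han, *Distribution of values at tuples of integer vectors under symplectic forms*, arXiv:2511.01184.

[8] H. Iwaniec and E. Kowalski, *Analytic number theory*, Amer. Math. Soc. Colloq. Publ. **53**, 2004.

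[9] S. Kopparty, G. Moshkovitz and J. Zuiddam, *Geometric rank of tensors and subrank of matrix multiplication*, Discrete Analysis (2023).

[10] Z. Lin, *Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups*, arXiv:2511.15696.

[11] G. A. Margulis, *Discrete subgroups and ergodic theory*, in Number theory, trace formulas and discrete groups (Oslo, 1987), Academic Press, 1989, 377–398.

[12] W. Müller, *Systems of quadratic diophantine inequalities*, J. Théor. Nombres Bordeaux **17** (2005), 217–236.

[13] W. Müller, *Systems of quadratic Diophantine inequalities and the value distribution of quadratic forms*, Monatsh. Math. **153** (2008), 233–250.

[14] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. **63** (1991), 235–280.

[15] C. L. Siegel, *A mean value theorem in geometry of numbers*, Ann. of Math. **46** (1945), 340–347.

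[16] A. Weil, *Sur la formule de Siegel dans la théorie des groupes classiques*, Acta Math. **113** (1965), 1–87.

[17] D. Witte, A. Yukie and R. Zierau, *Prehomogeneous vector spaces and ergodic theory II*, arXiv:math/9607218.

[18] A. Yukie, *Prehomogeneous vector spaces and ergodic theory I*, arXiv:math/9605219.
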